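\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\moy}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}

\begin{document}
\title{Exact stability diagram of the dissipative two-photon Dicke model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-photon Dicke Hamiltonian becomes unbounded from below at a finite coupling. Mean-field
theory suggests that qubit decay and dephasing remove the resulting instability and produce a stable
superradiant phase. Here, we determine the stability of the full master equation, for any number $N$
of qubits and without any decoupling. We prove that it is governed by the Lyapunov exponent of a
classical oscillator driven by $N$ telegraph signals. If this exponent is negative, a unique steady
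state attracts all initial states. If it is positive, there is no steady state. The same oscillator
gives the growth rate of every photon-number moment and the exponent of a power-law tail in the
stationary photon distribution. None of these quantities depends on the qubit frequency. We obtain
explicit thresholds for the onset of the tail and for the divergence of the mean photon number, and
a closed equation for the stability boundary at strong dissipation. Qubit dissipation stabilizes the
system over a range of couplings that stays finite as $N\to\infty$. In contrast with the mean-field
prediction, the steady state always disappears at large coupling, uniformly in $N$.
\end{abstract}

In the two-photon Dicke model, a collection of qubits exchanges pairs of excitations with one bosonic
mode. Since the interaction is quadratic in the field, it can overcome the confinement of the
oscillator. The discrete spectrum then collapses, and at larger coupling there is no ground state
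\cite{Felicetti15}. A superradiant regime can precede the collapse \cite{Garbe17}, although it has
recently been argued to be a finite-size effect \cite{Ramirez26}. Whether an environment can
stabilize the system is therefore a basic question for any implementation.

Garbe \emph{et al.} \cite{Garbe20} addressed it by including photon loss, qubit decay and qubit
dephasing. From a mean-field decoupling and a numerical stability analysis, they found normal,
superradiant, bistable and unstable regions. For strong qubit dissipation, the instability was absent
at every coupling examined. They left the full quantum treatment as an open problem. Later mean-field
studies found limit cycles and chaos \cite{Li22,Li24}. Shah \emph{et al.} \cite{Shah} solved the
master equation numerically for small systems without qubit dissipation. They observed that one-photon
loss does not stabilize the model beyond a threshold, whereas two-photon loss does. A Kerr term makes
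the Hamiltonian bounded from below \cite{Laha26}. To our knowledge, it has not been established when
the master equation of Ref.~\cite{Garbe20} has a steady state at all.

Much more is known about classical linear systems with random coefficients. Their stability is
decided by Lyapunov exponents \cite{Arnold84,Benaim14}, and their stationary laws can have power-law
tails, as found by Kesten \cite{Kesten73} and later for Markov switching \cite{Saporta05,Lagasquie}.
On the quantum side, a cascade of moment instabilities was found in the one-photon Rabi model with
oscillator dephasing \cite{Kang25}.

In this paper, we prove that the stability of the dissipative two-photon Dicke model reduces exactly
to such a classical problem, even though its qubits do not act as a classical noise source. We then
use the reduction to locate the boundaries between the different regimes. We first introduce the
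model and motivate the reduction heuristically. Next we state the results and compare them with
mean-field theory. All proofs are given in the Methods section.

\section*{The two-photon Dicke model}

With $\hbar=1$ and $\hat n=\hat a^\dagger\hat a$, the Hamiltonian is
\begin{equation}
\hat H=\omega_c\hat n+\omega_0\hat S_z+g\,\hat s\,(\hat a^2+\hat a^{\dagger2}),\qquad
\hat S_z=\sum_{j=1}^N\hat\sigma^j_z,\qquad \hat s=\frac1{\sqrt N}\sum_{j=1}^N\hat\sigma_x^j ,
\end{equation}
where the Pauli matrices have eigenvalues $\pm1$. The extreme eigenvalues of $\hat s$ are
$\pm\sqrt N$, so the spectral collapse occurs at $g=\omega_c/(2\sqrt N)$.

The mean-field approximation replaces $\hat s$ by its average. However, $\hat s$ has variance one in
the ground state of the free qubits, for every $N$, and its average is also of order one in the
superradiant solutions of Ref.~\cite{Garbe20}. The fluctuations felt by the field are thus not small
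at large $N$. A similar situation arises in central-spin models \cite{Carollo}.

\section*{Effect of dissipation}

We study the Lindblad equation of Ref.~\cite{Garbe20},
\begin{equation}\label{ME}
\partial_t\hat\rho=-i[\hat H,\hat\rho]+\kappa\mathcal D[\hat a]\hat\rho
+\sum_{j=1}^N\left(\Gamma_\downarrow\mathcal D[\hat\sigma^j_-]
+\Gamma_\phi\mathcal D[\hat\sigma^j_z]\right)\hat\rho ,
\end{equation}
with $\mathcal D[\hat A]\hat\rho=\hat A\hat\rho\hat A^\dagger-\frac12\{\hat A^\dagger\hat A,\hat\rho\}$
and $\hat\sigma_-=(\hat\sigma_x-i\hat\sigma_y)/2$. Throughout, $\omega_0$ is arbitrary, while
$\omega_c$, $g$, $\kappa$ and $\Gamma'=2\Gamma_\phi+\Gamma_\downarrow/2$ are positive. A steady state
is a density operator that is invariant under Eq.~\eqref{ME}.

The following heuristic argument identifies the relevant classical system. Stability is decided at
large photon number. There, each qubit feels a very strong field along $x$, which suppresses the
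precession caused by $\omega_0$. The only remaining evolution of $\hat\sigma_x^j$ is its relaxation at
rate $\Gamma'$. We therefore consider $N$ independent classical signs, each flipping at rate
$\Gamma'/2$. We call $s_t$ their sum divided by $\sqrt N$, and let it drive an amplitude $\alpha$:
\begin{equation}\label{cl}
\dot\alpha=-\left(\tfrac\kappa2+i\omega_c\right)\alpha-2ig\,s_t\,\bar\alpha .
\end{equation}
The Lyapunov exponent and the moment exponents of this oscillator are
\begin{equation}\label{exps}
\gamma=\lim_{t\to\infty}\frac1t\,\E\ln|\alpha_t|^2,\qquad
\Lambda(p)=\lim_{t\to\infty}\frac1t\ln\E|\alpha_t|^{2p}\quad(p>0).
\end{equation}
These limits exist and do not depend on the initial $s$ or on the initial $\alpha\neq0$
(Lemma~\ref{Lcl}).

The heuristic argument has a gap. The field felt by the qubits is proportional to
$\alpha^2+\bar\alpha^2$, which vanishes on two lines of phase space, however large the amplitude. The
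main step of the proof is to control the passages through these lines.

\section*{Results}
\subsection*{Existence of the steady state}

The sign of $\gamma$ decides the long-time behavior of the quantum system.

\begin{theorem}\label{T1}
Let $N\ge1$.
\begin{enumerate}
\item[(i)] If $\gamma<0$, Eq.~\eqref{ME} has a unique steady state. It has full rank, and every
initial state converges to it in trace norm.
\item[(ii)] If $\gamma>0$, Eq.~\eqref{ME} has no steady state. For every initial state with finite
mean photon number, $t^{-1}\moy{\ln(1+\hat n)}_t\to\gamma$.
\end{enumerate}
\end{theorem}

\subsection*{Photon statistics}

The function $\Lambda$ gives finer information.

\begin{theorem}\label{T2}
Let $N\geq1$.
\begin{enumerate}
\item[(i)] For every $p>0$ and every initial state with $\moy{\hat n^p}<\infty$,
\begin{equation}
\lim_{t\to\infty}\frac1t\ln\moy{(1+\hat n)^p}_t=\max\{\Lambda(p),0\}.
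\end{equation}
\item[(ii)] Let $\gamma<0$ and $p_*=\sup\{p>0:\Lambda(p)<0\}\in(0,\infty]$. In the steady state,
$\moy{\hat n^p}$ is finite for $0<p<p_*$ and infinite for $p>p_*$. Moreover,
\begin{equation}
\lim_{M\to\infty}\frac{\ln P_{\rm ss}(n\ge M)}{\ln M}=-p_* .
\end{equation}
\end{enumerate}
\end{theorem}

The qubit frequency does not appear in Eq.~\eqref{cl}, so it affects none of these exponents. Decay
and dephasing enter them only through $\Gamma'$.

\subsection*{Phase diagram}

We now define two explicit couplings. Let $\Omega=\sqrt{\kappa^2+4\omega_c^2}$,
$\eta=\arctan(\kappa/2\omega_c)$, and
\begin{equation}\label{I}
I(m)=\int_\eta^{\eta+\pi}\frac{\kappa-m\sin\theta}{2\omega_c-m\cos\theta}\,d\theta,
\qquad 0\le m\le\Omega .
\end{equation}
This function decreases from $\pi\kappa/2\omega_c$ to $2\ln(\kappa/2\omega_c)$. Let $m_0$ be its zero
if $\kappa<2\omega_c$, and let $m_0=\Omega$ otherwise. Next, let $\mathsf M$ be the symmetric
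tridiagonal matrix with indices $0,\dots,N$, zero diagonal, and
\begin{equation}\label{M}
\mathsf M_{k-1,k}=\sqrt{\frac{k\,[1-(k-1)/N]}{D_{k-1}D_k}},\qquad
D_k=\begin{cases}\kappa+k\Gamma',&k\text{ even},\\[2pt]
\kappa+k\Gamma'+\dfrac{4\omega_c^2}{\kappa+k\Gamma'},&k\text{ odd}.\end{cases}
\end{equation}
We set
\begin{equation}
g_0=\frac{m_0}{4\sqrt N},\qquad g_1=\frac1{4\|\mathsf M\|}.
\end{equation}

\begin{theorem}\label{T3}
The exponents \eqref{exps} have the following properties.
\begin{enumerate}
\item[(i)] If $g<g_0$, then $\Lambda(p)<0$ for all $p>0$. If $g>g_0$, then $\Lambda(p)>0$ for large $p$.
\item[(ii)] $\Lambda(1)$ is negative for $g<g_1$ and positive for $g>g_1$. The coupling $g_1$ is
nonincreasing in $N$, and for every $N$
\begin{equation}\label{g1}
\kappa\Gamma'\le16g_1^2\le\kappa(\kappa+\Gamma')+\frac{4\kappa\omega_c^2}{\kappa+\Gamma'} .
\end{equation}
\item[(iii)] At fixed $\omega_c,\kappa,\Gamma'$, one has $\inf_N\gamma\to+\infty$ as $g\to\infty$.
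\item[(iv)] If $\Gamma'\to\infty$ at fixed $\omega_c$, $\kappa$ and $x=\omega_c\Gamma'/(8g^2)$, then,
uniformly in $N$,
\begin{equation}\label{Bessel}
\gamma\to-\kappa-\omega_c\frac{d}{dx}\ln\left[J_0(x)^2+Y_0(x)^2\right],
\end{equation}
where $J_0$ and $Y_0$ are Bessel functions.
\item[(v)] As $N\to\infty$, $\gamma$ converges to the exponent obtained when $s_t$ is the
Ornstein--Uhlenbeck process with covariance $e^{-\Gamma'|t|}$. For each $g>0$ there is a $p$ such
that $\Lambda(p)>0$ for all large $N$.
\end{enumerate}
\end{theorem}

Jensen's inequality gives $\gamma\le\Lambda(1)$. The three theorems therefore yield the following
diagram for the quantum model.
\begin{center}
\begin{tabular}{lll}
\hline
Region & Steady state & Photon number\\
\hline
$g<g_0$ & unique, attracting & all moments finite\\
$g_0<g<g_1$ & unique, attracting & power-law tail, finite mean\\
$g>g_1$ and $\gamma<0$ & unique, attracting & power-law tail, infinite mean\\
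$\gamma>0$ & none & $\moy{\ln(1+\hat n)}_t\sim\gamma t$\\
\hline
\end{tabular}
\end{center}

For $\kappa\ll\omega_c$, Eq.~\eqref{I} gives $g_0\simeq\pi\kappa/(8\sqrt N)$. The power-law tail then
appears well before the spectral collapse, because rare sequences of qubit flips drive a parametric
resonance. The first region disappears as $N\to\infty$, and by (v) the tail exponent stays bounded in
this limit.

The right-hand side of Eq.~\eqref{Bessel} decreases from $+\infty$ to $-\kappa$ and vanishes at a
single point $x_*$. At strong dissipation, the steady state thus disappears at
$g^2\simeq\omega_c\Gamma'/(8x_*)$. Since $x(J_0^2+Y_0^2)$ is increasing \cite{Watson}, we have
$x_*\le\omega_c/\kappa$. The boundary is therefore at $g^2\gtrsim\kappa\Gamma'/8$, while
$g_1^2\simeq\kappa\Gamma'/16$. In particular, the third region is not empty.

\section*{Discussion}

Our results prove that qubit dissipation has a stabilizing effect, as proposed in
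Ref.~\cite{Garbe20}. For every $N$, a steady state with finite mean photon number exists whenever
$g<\sqrt{\kappa\Gamma'}/4$. At large $N$, this bound exceeds the collapse coupling by a factor of order
$\sqrt N$. The same is true of the threshold $\Omega/(4\sqrt N)$ reported for photon loss alone
\cite{Shah}. No nonlinear loss or Kerr term is needed.

The exact boundaries are nevertheless very different from the mean-field ones. For $\omega_0>0$, the
mean-field normal phase is stable up to \cite{Garbe20}
\[
g_t^2=\frac{\Omega^2(4\omega_0^2+\Gamma'^2)}{32\,\omega_0\omega_c}\ \ge\ \frac{\Omega^2\Gamma'}{8\omega_c}.
\]
Take $\kappa=\omega_c$ and $\Gamma_\downarrow=\Gamma_\phi=3\omega_c$, the parameters at which
bistability was reported. Then $g_t>2.16\,\omega_c$ for every $\omega_0$, whereas Eq.~\eqref{g1} gives
$0.68\,\omega_c<g_1<0.75\,\omega_c$ for every $N$. For all $g\ge0.75\,\omega_c$, the exact mean photon
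number grows exponentially in time, even when the system starts from the vacuum. This range includes
the mean-field threshold $g_t$ and the whole superradiant region above it. Furthermore, by
Theorem~\ref{T3}(iii), no fixed amount of dissipation removes the instability: beyond a coupling
independent of $N$, there is no steady state.

Some questions remain open. We have not decided the marginal cases $\gamma=0$ and $p=p_*$. Outside
the limit \eqref{Bessel}, we have not shown that $\gamma$ changes sign only once as $g$ increases.
Finally, we take the long-time limit at fixed $N$, and we do not control how the weight of the tail or
the relaxation time depends on $N$. The mean-field solutions may therefore still describe transients,
or the bulk of the photon distribution, in some range of parameters.

\section*{Methods}

Below, $c$ and $C$ denote positive constants. They may depend on all model parameters, including $N$,
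unless stated otherwise. The general strategy uses Lyapunov functions, as is standard for Markov
processes \cite{Meyn} and quantum semigroups \cite{Fagnola01}, together with the method of perturbed
test functions \cite{Kushner}.

\subsection*{The classical exponents}

In the variables $y=\ln|\alpha|^2$ and $\theta=2\arg\alpha$, Eq.~\eqref{cl} reads
\begin{equation}\label{polar}
\dot y=-\kappa-4gs\sin\theta,\qquad \dot\theta=-b,\qquad b=2\omega_c+4gs\cos\theta .
\end{equation}
The generator of the process is $\KK=-(\kappa+4gs\sin\theta)\partial_y-b\,\partial_\theta+Q$, where
$Q$ generates $s_t$. We shall use $Qs=-\Gamma's$ and $Qs^2=2\Gamma'(1-s^2)$. We call
$\theta=\pm\pi/2$ the \emph{poles}. At a pole $b=2\omega_c$ for every $s$, so the poles are crossed in
one direction only. Write $\xi=(\theta,s)$ for the initial condition, $\Delta_t=y_t-y_0$, and
$Z_t(\xi)=\E_\xi e^{p\Delta_t}$.

\begin{lemma}\label{Lcl}
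The limits $t^{-1}\E_\xi\Delta_t\to\gamma$ and $t^{-1}\ln Z_t(\xi)\to\Lambda(p)$ exist uniformly in
$\xi$. The function $\Lambda$ is convex, with $\Lambda(0)=0$ and $\Lambda(p)\ge p\gamma$. If
$\gamma<0$, then $\Lambda<0$ on $(0,p_*)$ and $\Lambda>0$ on $(p_*,\infty)$, with $p_*>0$.
\end{lemma}

\begin{proof}
Fix a target $z=(\pm\pi/2,s')$. It can be reached from any $\xi$ with finitely many flips: give $s$
the sign of $\cos\theta$, so that $b\ge2\omega_c$, and switch to $s'$ just before the required pole.
The crossing is transversal, so it persists under small changes of the initial angle and of the flip
times. By compactness, the hitting time $\tau$ satisfies $\mathbb P_\xi(\tau\le C)\ge c$ for all
$\xi$. Hence $\sup_\xi\E_\xi\tau<\infty$.

Since $\dot y$ is bounded, $\Delta_t$ differs from $\Delta_{\tau+t}-\Delta_\tau$ by at most $C\tau$.
The strong Markov property gives
\[
\E_\xi\Delta_t=\E_z\Delta_t+O(1),\qquad Z_t(\xi)\ge c\,Z_t(z).
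\]
By the first relation, $\E_z\Delta_t$ is additive in $t$ up to a bounded error, which gives the first
limit. The two poles correspond to the orthogonal amplitudes $e^{\pm i\pi/4}$, and Eq.~\eqref{cl} is
real-linear. Thus $Z_t(\theta,s)\le C\sum_\pm Z_t(\pm\pi/2,s)$, and so $\max Z_t\le C\min Z_t$. As
$\max Z_t$ is submultiplicative, the second limit follows.

Convexity and $\Lambda(p)\ge p\gamma$ follow from the H\"older and Jensen inequalities. If
$\gamma<0$, choose $T$ with $\E_\xi\Delta_T\le-1$ for all $\xi$. Then $Z_T\le1-p+Cp^2<1$ for small
$p$, so $\Lambda(p)<0$ there. Convexity gives the rest.
\end{proof}

For $T>0$ and real $\mu$, define
$u(\xi)=T^{-1}\int_0^T\E_\xi\Delta_t\,dt$ and $\varphi(\xi)=\int_0^Te^{-\mu t}Z_t(\xi)\,dt>0$. Both are
smooth in $\theta$, since the derivatives of the flow on $[0,T]$ are bounded independently of the path
of $s$. The backward Kolmogorov equation gives
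\begin{equation}\label{test}
\KK(y+u)=T^{-1}\E_\xi\Delta_T,\qquad
(\KK-\mu)(e^{py}\varphi)=e^{py}\left(e^{-\mu T}Z_T-1\right).
\end{equation}
For large $T$, the first expression is uniformly close to $\gamma$. If $\mu\ne\Lambda(p)$, the second
has the sign of $\Lambda(p)-\mu$ everywhere.

\subsection*{Coherent-state symbols}

We define the evolution by its quantum-jump expansion. It preserves the trace by the criterion of
Ref.~\cite{Chebotarev98}, because both the total jump rate and the Heisenberg derivative of $\hat n$
are bounded by $C(\hat n+1)$.

A \emph{symbol} is a function $F(\alpha)$ whose values are Hermitian matrices on the qubits. It
defines an observable and its average,
\[
\hat F=\int\frac{d^2\alpha}\pi\,|\alpha\rangle\langle\alpha|\otimes F(\alpha),\qquad
\moy F=\operatorname{Tr}\hat\rho\hat F .
\]
Pointwise matrix inequalities between symbols imply the same inequalities between averages. Scalar
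symbols are averaged over the Husimi distribution. The law of $|\alpha|^2$ in this distribution is
the mixture, with weights $P(n)$, of Gamma laws of shape $n+1$. Hence, for $W_p=(1+|\alpha|^2)^p$ and
integer $M\geq1$,
\begin{equation}\label{Hus}
\begin{gathered}
c\moy{(1+\hat n)^p}\le\moy{W_p}\le C\moy{(1+\hat n)^p},\qquad
\moy{\ln W_1}=\moy{\ln(1+\hat n)}+O(1),\\
P(|\alpha|^2\ge2M)\le P(n\ge M)+(2/e)^M .
\end{gathered}
\end{equation}

Write $\partial=\partial_\alpha$ and $\bar\partial=\partial_{\bar\alpha}$. The operators
$\hat a\hat F$, $\hat F\hat a^\dagger$, $\hat a^\dagger\hat F$ and $\hat F\hat a$ are represented by
$\alpha F$, $\bar\alpha F$, $(\bar\alpha-\partial)F$ and $(\alpha-\bar\partial)F$. For smooth $F$ of
compact support, Eq.~\eqref{ME} therefore gives the exact relation
\begin{equation}\label{Dynkin}
\moy F_t=\moy F_0+\int_0^t\moy{\LL F}_{t'}\,dt',
\end{equation}
where
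\begin{equation}\label{L}
\begin{split}
\LL F={}&2ig\,e^y\cos\theta\,[\hat s,F]+i\omega_0[\hat S_z,F]+\mathcal SF\\
&-(\tfrac\kappa2+i\omega_c)\alpha\,\partial F-(\tfrac\kappa2-i\omega_c)\bar\alpha\,\bar\partial F
-2ig\left(\bar\alpha\,\hat s\,\partial F-\alpha\,(\bar\partial F)\,\hat s\right)\\
&+\kappa\,\partial\bar\partial F+ig\left(\hat s\,\partial^2F-(\bar\partial^2F)\,\hat s\right),
\end{split}
\end{equation}
and $\mathcal S$ is the adjoint of the qubit dissipator. In the variables $(y,\theta)$, the second line
is a first-order operator with bounded coefficients. The third line contains first and second
derivatives, with coefficients $O(e^{-y})$.

We need Eq.~\eqref{Dynkin} for growing symbols. Suppose that $F$, its first derivatives in
$(y,\theta)$, and $\LL F$ are $O(W_p)$. Let $\chi_L=\chi(y-L)$, with $\chi$ smooth and decreasing from
$1$ to $0$ on $[0,1]$. The first line of Eq.~\eqref{L} commutes with multiplication by $\chi_L$, so
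\begin{equation}\label{cut}
\|\LL(\chi_LF)-\chi_L\LL F\|\le C\,W_p\,\mathbf 1_{L\le y\le L+1}.
\end{equation}
By dominated convergence, Eq.~\eqref{Dynkin} holds for $F$ provided that $\moy{W_p}_t$ is locally
bounded in time. For $p=0$ this is automatic. For $p>0$ it holds whenever $\moy{W_p}_0<\infty$. Indeed,
the bounded scalar symbols $F=W_p/(1+W_p/\ell)$ satisfy $\LL F\le CF$ uniformly in $\ell$, and we can
apply Gr\"onwall's inequality and let $\ell\to\infty$.

Now take a symbol of the form $f(y,\theta,\hat s)$. The $j$th adjoint dissipator sends $1$ to $0$ and
$\hat\sigma_x^j$ to $-\Gamma'\hat\sigma^j_x$, so $\mathcal Sf=Qf$. The first commutator in
Eq.~\eqref{L} vanishes, and the second line becomes the flow \eqref{polar}. Thus
\begin{equation}\label{diag}
\LL f=\KK f+R+(\text{third line of Eq.~\eqref{L}}),\qquad R=i\omega_0[\hat S_z,f].
\end{equation}
The term $R$ is as large as $\KK f$ and cannot be dropped. The next lemma compensates it by a small
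change of the symbol.

\subsection*{Elimination of the qubit precession}

\begin{lemma}\label{Lcor}
Let $w(y)>0$ and the real function $f(y,\theta,s)$ be smooth for $y\ge0$. Suppose that $w'$, $w''$,
the first and second derivatives of $f$ in $(y,\theta)$, and the differences
$f(y,\theta,s)-f(y,\theta,s')$ are bounded in modulus by $C_0w$. For every $\epsilon>0$ there are a
smooth symbol $F$ and a number $y_\epsilon$ such that, for $y\ge y_\epsilon$,
\[
\|F-f\|\le\epsilon w,\qquad \LL F\ge\KK f-\epsilon w,\qquad
\|\partial_yF\|+\|\partial_\theta F\|+\|\LL F\|\le Cw .
\]
The constants $y_\epsilon$ and $C$ depend on $f$ and $w$ only through $C_0$.
\end{lemma}

\begin{proof}
By assumption, $R$ and its first two derivatives have norm at most $C_1w$. The matrix $R$ only connects
eigenvalues of $\hat s$ that differ by $2/\sqrt N$, so $[\hat s,[\hat s,R]]=4R/N$. Hence the Hermitian
matrix $B=iN[\hat s,R]/(8g)$ solves $2ig[\hat s,B]=-R$.

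For $0<\delta<1$, let $k(\theta)=\delta^2/(\cos^2\theta+\delta^2)$. Its angular mean is
$\bar k=\delta/\sqrt{1+\delta^2}\le\delta$, and $k|\cos\theta|\le\delta/2$. Let $v$ be the periodic
solution of $-2\omega_cv'=k-\bar k$ with $v(0)=0$. Then $|v|\le2\pi\delta/\omega_c$. We set
\begin{equation}
F=f+F_1+F_2,\qquad F_1=\frac{e^{-y}\cos\theta}{\cos^2\theta+\delta^2}\,B,\qquad
F_2=C_1w(y)\,v(\theta).
\end{equation}
Let $O_\delta$ denote a bound whose constant may depend on $\delta$. On $F_1$, all terms of
Eq.~\eqref{L} except the first are $O_\delta(e^{-y}w)$. The first equals $-(1-k)R$. With
Eq.~\eqref{diag}, this gives
\[
\LL(f+F_1)=\KK f+kR+O_\delta(e^{-y}w).
\]
The remainder $kR$ is concentrated near the poles. The symbol $F_2$ is scalar, so the first line of
Eq.~\eqref{L} vanishes on it, and
\begin{align*}
\LL F_2&=C_1w\,(k-\bar k)\Big(1+\frac{2g\hat s\cos\theta}{\omega_c}\Big)
-C_1(\kappa+4g\hat s\sin\theta)\,w'v+O_\delta(e^{-y}w)\\
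&=C_1wk+O(\delta w)+O_\delta(e^{-y}w).
\end{align*}
Adding the two results,
\[
\LL F=\KK f+k\,(R+C_1w)+O(\delta w)+O_\delta(e^{-y}w).
\]
The matrix $R+C_1w$ is nonnegative. Also $F-f=O(\delta w)+O_\delta(e^{-y}w)$. It remains to choose
$\delta$ small and then $y_\epsilon$ large.
\end{proof}

Applying the lemma to $-f$ gives a symbol with $\LL F\le\KK f+\epsilon w$ instead. We extend these
symbols to the whole plane with a fixed cutoff, equal to $0$ for $y\le0$ and to $1$ for $y\ge1$. On
$y\le y_\epsilon$, both $F$ and $\LL F$ are then bounded in terms of $C_0$ and of the maxima of $|f|$
and $w$ on $[0,y_\epsilon]$.

Let $\mu\neq\Lambda(p)$. Take $w=e^{py}$ and $f=e^{py}\varphi$, where $\varphi$ is built as in
Eq.~\eqref{test} with a rate strictly between $\mu$ and $\Lambda(p)$. For small $\epsilon$ we obtain a
symbol such that, on the whole plane,
\begin{equation}\label{drift}
cW_p-C\le F\le CW_p,\qquad
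\begin{cases}\LL F\le\mu F+C&\text{if }\mu>\Lambda(p),\\
\LL F\ge\mu F-C&\text{if }\mu<\Lambda(p).\end{cases}
\end{equation}

\subsection*{Absence of invariant subspaces}

The bounds \eqref{drift} say nothing about low photon numbers. The next lemma shows that the system
cannot be trapped there.

\begin{lemma}\label{Lpos}
For every initial state and every $t>0$, $\hat\rho(t)$ has trivial kernel.
\end{lemma}

\begin{proof}
Let $\hat L_j$ be the jump operators and $\hat G=-i\hat H-\frac12\sum_j\hat L_j^\dagger\hat L_j$. We
have $\operatorname{Re}\moy{\hat G}\le-\kappa\moy{\hat n}/2$ and $|\moy{\hat G}|\le C\moy{\hat n+1}$.
So $\hat G$ is sectorial, and $e^{t\hat G}$ is an analytic semigroup. In particular, $e^{t\hat G}$ and
its adjoint are injective. For $\epsilon\geq0$ with $2g\sqrt N\sinh2\epsilon\le\kappa/4$,
\[
\operatorname{Re}\big(e^{\epsilon\hat n}\hat Ge^{-\epsilon\hat n}\big)
\le-\tfrac\kappa2\hat n+g\sqrt N\sinh(2\epsilon)(2\hat n+1)\le-\tfrac\kappa4\hat n+\tfrac\kappa8 .
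\]
This estimate is uniform in a Fock-space truncation. It shows that $e^{t\hat G}$ is bounded in the
norm $\|e^{\epsilon\hat n}\cdot\|$. Taking $\epsilon=\kappa t/4$ at short times, it also shows that
$e^{t\hat G}$ maps every vector to one with exponentially decaying Fock amplitudes. The same holds for
$\hat G^\dagger$. This justifies the differentiations below.

Let $\hat\rho(t)\phi=0$, and let $\psi$ be an eigenvector of $\hat\rho(0)$ with positive eigenvalue.
All terms of the jump expansion are nonnegative, so
\[
\big\langle\phi\big|e^{(t-t_k)\hat G}\hat L_{j_k}\cdots e^{(t_2-t_1)\hat G}\hat L_{j_1}
e^{t_1\hat G}\big|\psi\big\rangle=0
\]
for all $k\geq0$ and $0<t_1<\dots<t_k<t$. Differentiating in $t_i$ replaces $\hat L_{j_i}$ by
$[\hat L_{j_i},\hat G]$. Let all the times tend to $t/2$, and put
$\phi'=e^{t\hat G^\dagger/2}\phi$ and $\psi'=e^{t\hat G/2}\psi\neq0$. We find
$\langle\phi'|\hat A|\psi'\rangle=0$ for every $\hat A$ in the unital algebra generated by the
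$\hat L_j$ and $[\hat G,\hat L_j]$.

Since $[\hat G,\hat a]=(\kappa/2+i\omega_c)\hat a+2ig\hat s\hat a^\dagger$, this algebra contains
$\hat s\hat a^\dagger$ and $\hat s=[\hat a,\hat s\hat a^\dagger]$. It contains $\hat\sigma_z^j$, either
as a jump operator or through $[\hat\sigma^j_-,\hat s]$. It then contains
$\hat\sigma_y^j\propto[\hat\sigma_z^j,\hat s]$, hence all qubit matrices, and hence $\hat a^\dagger$.

For $\hat A_1,\hat A_2$ in the algebra, the function
$\beta\mapsto\langle\phi'|\hat A_1e^{i\beta\hat n}\hat A_2|\psi'\rangle$ is analytic near the real
axis and has zero Taylor series at the origin. It therefore vanishes. Averaging over $\beta$ replaces
$e^{i\beta\hat n}$ by the vacuum projector. Suitable $\hat A_1,\hat A_2$ then show that the product of
any component of $\phi'$ with any component of $\psi'$ is zero. Thus $\phi'=0$, and so $\phi=0$.
\end{proof}

\subsection*{Proof of Theorems \ref{T1} and \ref{T2}}

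We write $\mathcal T_t$ for the evolution of states.

\paragraph{Theorem \ref{T2}(i).} For nonzero $\mu>\Lambda(p)$, Eqs.~\eqref{Dynkin} and \eqref{drift}
give
\begin{equation}\label{upper}
\moy{W_p}_t\le C(1+e^{\mu t}).
\end{equation}
As $W_p\ge1$, it remains to prove a lower bound when $\Lambda(p)>0$. Take $0<\mu<\Lambda(p)$ and $F$
with $\LL F\ge\mu F-C$. Fix $t_0>0$. By Lemma~\ref{Lpos}, $\hat\rho(t_0)$ has infinite rank. For any
$M$, some finite combination $\psi$ of its eigenvectors is therefore a unit vector with no component
on $n\le M$. We have $\hat\rho(t_0)\ge c|\psi\rangle\langle\psi|$, so $\psi$ has a finite $p$th
moment. For large $M$, $\moy F_\psi>C/\mu$. Starting from $\psi$, the positive quantity
$\moy F-C/\mu$ then grows at least as $e^{\mu t}$. Since $\mathcal T_t$ preserves operator
inequalities, the original state satisfies $\moy{W_p}_{t_0+t}\ge ce^{\mu t}$. Letting
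$\mu\to\Lambda(p)$ and using Eq.~\eqref{Hus} completes the proof.

\paragraph{Theorem \ref{T1}(i).} Take $0<p<p_*$ and $\Lambda(p)<\mu<0$. By Eq.~\eqref{upper}, an
orbit with finite initial $p$th moment has bounded $\moy{\hat n^p}_t$. It is thus relatively compact
in trace norm. Any limit point of its time averages is a steady state $\hat\rho_{\rm ss}$ with finite
$p$th moment. It has full rank by Lemma~\ref{Lpos}.

For $t>0$, the positive and negative parts of the difference of two distinct states are mapped by
$\mathcal T_t$ to full-rank operators. These cannot have orthogonal supports, so $\mathcal T_t$
strictly decreases the trace distance. This proves uniqueness. Along the orbit above, the distance to
$\hat\rho_{\rm ss}$ decreases to a limit $d$. A limit point $\hat\rho'$ of the orbit and its image
$\mathcal T_t\hat\rho'$ are both at distance $d$ from $\hat\rho_{\rm ss}$, so $d=0$. Convergence
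extends to all initial states by density and contractivity.

\paragraph{Theorem \ref{T2}(ii).} We have just shown that the moments of order $p<p_*$ are finite.
Markov's inequality then gives the upper bound on the tail. For $p>p_*$, a finite stationary moment
would contradict Theorem~\ref{T2}(i). For such $p$, Eq.~\eqref{drift} provides $F$ with
$\LL F\ge cW_p-C$. Stationarity gives $\moy{\LL(\chi_LF)}_{\rm ss}=0$, and Eq.~\eqref{cut} yields
\[
c\,\moy{W_p\mathbf 1_{y\le L}}_{\rm ss}\le C+Ce^{pL}P_{\rm ss}(y\ge L).
\]
The left-hand side diverges as $L\to\infty$. Hence $P_{\rm ss}(y\ge L)\ge e^{-pL}$ for all large $L$.
Equation~\eqref{Hus} transfers this bound to $\hat n$, and we let $p$ decrease to $p_*$.

\paragraph{Theorem \ref{T1}(ii).} We first show that a steady state would have a finite moment of some
positive order. Choose $u$ in Eq.~\eqref{test} so that $\KK(y+u)\ge\gamma/2$. For $\ell\ge1$ and
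$0<q\le1$, let
\[
h(y)=\frac{e^{qy}}{1+e^{qy}/\ell},\qquad f=h(y+u),\qquad w=h'(y).
\]
One has $|h''|\le qh'$ and $|h'''|\le q^2h'$. In particular, a bounded shift of $y$ changes $h'$ by a
bounded factor, uniformly in $\ell$ and $q$. A Taylor expansion of the flip terms gives
\[
\KK f\ge h'(y+u)\,(\gamma/2-Cq)\ge cw,
\]
once $q$ is fixed small enough. Lemma~\ref{Lcor} applies uniformly in $\ell$. It gives bounded symbols
with $\LL F\ge cw-C$, where $c$ and $C$ do not depend on $\ell$. A steady state would satisfy
$\moy{\LL F}=0$, and thus $\moy w\le C/c$. Letting $\ell\to\infty$ gives $\moy{\hat n^q}<\infty$. This
contradicts Theorem~\ref{T2}(i), since $\Lambda(q)\ge q\gamma>0$. So there is no steady state.

Next, let $\hat\rho'\ge0$ be a limit point of the time averages of an orbit, with convergence tested
on compact operators. For compact $\hat A\ge0$, the averages of $\hat A$ and of
$\mathcal T_t^\dagger\hat A$ have the same limit. Fatou's lemma then gives
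$\operatorname{Tr}(\hat\rho'\,\mathcal T_t^\dagger\hat A)\le\operatorname{Tr}(\hat\rho'\hat A)$, that
is, $\mathcal T_t\hat\rho'\le\hat\rho'$. Trace preservation forces equality, so $\hat\rho'=0$. For
every $L$, the time average of $P_t(y\le L)$ therefore tends to zero.

Finally, apply Lemma~\ref{Lcor} to $\pm(y+u)$, with $w=1$ and $T$ large. For each $\epsilon>0$, this
gives symbols $F_\pm=\ln W_1+O(1)$ such that
$\pm(\LL F_\pm-\gamma)\ge-2\epsilon-C\mathbf 1_{y\le y_\epsilon}$. Equations~\eqref{Dynkin} and
\eqref{Hus} now give $t^{-1}\moy{\ln(1+\hat n)}_t\to\gamma$. \qed

\subsection*{Proof of Theorem \ref{T3}}

\paragraph{(i) Onset of the tail.} We use the worst-trajectory method for planar switched systems
\cite{Balde09}. Put $m=4g\sqrt N$, so that $|4gs|\le m$. Let $v(\theta)$ be the integrand of
Eq.~\eqref{I}, extended with period $\pi$. On $[\eta,\eta+\pi]$ and for $m<\Omega$,
\[
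\partial_mv=-\frac{\Omega\sin(\theta-\eta)}{(2\omega_c-m\cos\theta)^2}\le0,\qquad
\sin\theta-v\cos\theta=\frac{\Omega\sin(\theta-\eta)}{2\omega_c-m\cos\theta}\ge0 .
\]
At $m=\Omega$ one has $v=-\cot[(\theta+\eta)/2]$. This gives the stated properties of $I$. The second
relation also shows that $2\omega_cv+m|\sin\theta-v\cos\theta|=\kappa$ for all $\theta$.

Let $m<m_0$. The conditions $m<\Omega$ and $I(m)>0$ persist when $\kappa$ is replaced by a slightly
smaller $\kappa'$. Build $v$ with $\kappa'$. Along every path,
\[
\dot y-v\dot\theta=-\kappa+2\omega_cv-4gs(\sin\theta-v\cos\theta)\le\kappa'-\kappa .
\]
The angle cannot increase by more than $\pi$, because of the poles, and $v$ has positive mean. So
$\int v\dot\theta\,dt$ is bounded above, and $\Lambda(p)\le p(\kappa'-\kappa)<0$.

Let $m>m_0$. We exhibit a periodic signal with a growing solution. If $m>\Omega$, the constant signal
$s=\sqrt N$ gives the rate $\sqrt{m^2-4\omega_c^2}-\kappa>0$. If $m<\Omega$, take $4gs=-m$ for
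$\theta\in(\eta,\eta+\pi)$ and $4gs=m$ otherwise. Then $b>0$, and $y$ gains $-I(m)>0$ in each
half-turn. If $m=\Omega$, the same construction works after a small increase of both switching
angles.

The propagator over one period $T$ has an eigenvalue of modulus greater than one, and determinant
$e^{-\kappa T}<1$. It therefore expands a narrow double cone and maps it strictly into itself. This
remains true for all paths of $s$ that return to their initial value and differ from the signal only
during a short total time. Such paths have positive probability. Iterating gives
$\Lambda(p)\ge cp-C$.

\paragraph{(ii) Mean photon number.} As usual for linear equations with Markov coefficients
\cite{Brissaud74}, the second moments obey closed equations. The generator $\KK$ preserves the
quadratic forms $e^y[A_1(s)+A_2(s)\sin\theta+A_3(s)\cos\theta]$, and acts on $(A_1,A_2,A_3)$ as
\[
\begin{pmatrix}Q-\kappa&-4gs&0\\-4gs&Q-\kappa&2\omega_c\\0&-2\omega_c&Q-\kappa\end{pmatrix}.
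\]
Every such form is bounded by a multiple of $e^y$, so $\Lambda(1)$ is the largest real part of an
eigenvalue. The evolution preserves nonnegative forms. By the Perron--Frobenius theorem for cones,
$\Lambda(1)$ is itself an eigenvalue, with a nonnegative eigenform. Adding the image of this form under
$(s,\theta)\to(-s,\theta+\pi)$, we may take $A_1$ even and $A_2,A_3$ odd.

Let $e_k(s)$ be the normalized sum of all products of $k$ distinct signs. These functions are
orthonormal for the binomial law and have parity $(-1)^k$. They satisfy $Qe_k=-k\Gamma'e_k$.
Multiplication by $s$ is tridiagonal, with $\langle e_k,se_{k-1}\rangle=\sqrt{k(N-k+1)/N}$.

For an eigenvalue $z\ge0$, eliminate $A_3=-2\omega_c(z+\kappa-Q)^{-1}A_2$. The remaining equations
read $DV=-4gsV$. Here $V=A_1+A_2$, and $D$ is diagonal with the entries $D_k$ of Eq.~\eqref{M},
evaluated at $\kappa+z$. Let $\mathsf M(z)=D^{-1/2}sD^{-1/2}$. Its spectrum is symmetric, and
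$\mathsf M(0)=\mathsf M$. Thus $z$ is an eigenvalue in this parity sector exactly when $1/(4g)$ is an
eigenvalue of $\mathsf M(z)$.

If $g>g_1$, this happens for some $z>0$, because $\|\mathsf M(z)\|\to0$ as $z\to\infty$. Hence
$\Lambda(1)>0$. If $g<g_1$, then $\Lambda(1)\ne0$. It is continuous in $g$ and equals $-\kappa$ at
$g=0$, so it is negative.

The entries of $\mathsf M$ are nonnegative and nondecreasing in $N$, so $g_1$ is nonincreasing. The case
$N=1$ gives the upper bound in Eq.~\eqref{g1}. For the lower bound, introduce an auxiliary boson
$\hat d$ and $\hat U=\kappa+\Gamma'\hat d^\dagger\hat d$. The entries of $\mathsf M$ are at most those
of $\hat U^{-1/2}(\hat d+\hat d^\dagger)\hat U^{-1/2}$. Completing the square gives
$\pm\sqrt{\kappa\Gamma'}(\hat d+\hat d^\dagger)\le\hat U$, so
$\|\mathsf M\|\le(\kappa\Gamma')^{-1/2}$.

\paragraph{(iii) Large coupling.} From now on, $\E$ refers to an invariant law of $(\theta,s)$, and
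$\|\cdot\|_2$ is the associated $L^2$ norm. Such a law exists by compactness. Under it $s$ is a
normalized binomial variable, so $\E s^2=1$ and $\E s^6\le15$. By Lemma~\ref{Lcl},
$\gamma+\kappa=-4g\,\E[s\sin\theta]$. The relation $\E\,\KK(s\sin\theta)=0$ turns this into
\begin{equation}\label{identity}
\Gamma'(\gamma+\kappa)=\E[b(b-2\omega_c)].
\end{equation}
Suppose that $\gamma$ stays bounded above along a sequence with $g\to\infty$ and arbitrary $N$. Then
$\|b\|_2=O(1)$, and so $\|s\cos\theta\|_2=O(1/g)$. It follows that
$\|s^2\cos\theta\|_2^2\le\|s^3\|_2\|s\cos\theta\|_2\to0$. The relations
$\E\,\KK(s^2\cos^2\theta)=0$ and $\E\,\KK(\sin2\theta)=0$ give, in turn,
\begin{gather*}
\E\cos^2\theta\le\|s\cos\theta\|_2^2+\|b\|_2\|s^2\cos\theta\|_2/\Gamma'\to0,\\
\E b=2\,\E[b\cos^2\theta]\le2\|b\|_2\|\cos\theta\|_2\to0 .
\end{gather*}

On the other hand, $\E b/\pi$ is the mean number of pole crossings per unit time. Consider the event
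that $s>1/2$ during the time interval $[0,1]$ and $s<-1/2$ during $[2,3]$. Its probability is positive
for each $N$. It is bounded below uniformly in $N$, because $s_t$ converges in law to the
Ornstein--Uhlenbeck process \cite{Ethier}. On this event, suppose that no pole is crossed during
$[0,3]$. Then $\cos\theta$ keeps its sign, so $b\ge2\omega_c+2g|\cos\theta|$ on one of the two
intervals. At this speed, the time needed to traverse a half-circle tends to zero as $g\to\infty$.
For large $g$, a crossing must therefore occur. So $\E b$ is bounded away from zero, which is a
contradiction.

\paragraph{(iv) Strong dissipation.} Up to the damping, Eq.~\eqref{cl} is the one-dimensional Dirac
equation with a random mass. Its exponent for white noise is a known result
\cite{Ovchinnikov77,Comtet95}. We prove the uniform convergence, and recall the evaluation in order to
fix the constants.

Put $\zeta=16g^2/\Gamma'=2\omega_c/x$, and note that $g/\Gamma'\to0$. For smooth $h(\theta)$, apply
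$\E\,\KK(\cdot)=0$ to $(s^2-1)h$ and to $h-(4g/\Gamma')s\cos\theta\,h'$. Uniformly in $N$, this gives
\[
\E[(s^2-1)h]\to0,\qquad \E\left[-2\omega_ch'+\zeta s^2(\cos\theta\,\partial_\theta)^2h\right]\to0 .
\]
Along any sequence of values of $N$, every limit point $\nu$ of the law of $\theta$ therefore obeys
\[
\int\left[-2\omega_ch'+\zeta(\cos\theta\,\partial_\theta)^2h\right]d\nu=0 .
\]
By Eq.~\eqref{identity}, $\gamma+\kappa\to\zeta\int\cos^2\theta\,d\nu$ along the corresponding
subsequence.

Taking for $h'$ a narrow bump minus its mean shows that $\nu$ has no atoms at the poles. On each
half-circle set $\sinh v=\tan\theta$. Then $\nu$ has a density proportional to a solution of
$r'+x\cosh v\,r=1$. The only integrable solution and its mass are
\[
r(v)=\int_{-\infty}^ve^{-x(\sinh v-\sinh v')}dv',\qquad
\mathcal Z(x)=\int r\,dv=4\int_0^\infty K_0(2x\sinh t)\,dt=\frac{\pi^2}2\left(J_0^2+Y_0^2\right),
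\]
by Nicholson's formula \cite{Watson}. Let $\tilde r(v)=r(-v)$, so that $(r\tilde r)'=\tilde r-r$.
Differentiate the equation for $r$ in $x$ and integrate it against $\tilde r$. Since
$r=O(e^{-|v|})$, integration by parts gives
\[
-\mathcal Z'=\int r\tilde r\cosh v\,dv=\int(r-\tilde r)\sinh v\,dv
=\frac2x\int\frac{r\,dv}{\cosh^2v}.
\]
The last step uses $(r+\tilde r)'=-x\cosh v\,(r-\tilde r)$. As $\cos^2\theta=1/\cosh^2v$, we obtain
$\zeta\int\cos^2\theta\,d\nu=-\omega_c\mathcal Z'/\mathcal Z$ for every limit point. This proves
Eq.~\eqref{Bessel}. The function $\mathcal Z$ is the Laplace transform of a positive density, so
$-\mathcal Z'/\mathcal Z$ is strictly decreasing. By the asymptotics of the Bessel functions, it goes
from $+\infty$ to $0$.

\paragraph{(v) Thermodynamic limit.} The invariant laws are tight, because $\E s^2=1$. On smooth
functions of compact support, $Q$ converges uniformly to $\Gamma'(\partial_s^2-s\partial_s)$. Every
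limit point thus annihilates the generator $\Gamma'(\partial_s^2-s\partial_s)-b\,\partial_\theta$. By
Echeverr\'ia's theorem \cite{Ethier}, it is an invariant law of the corresponding diffusion.

Successive Lie brackets of $\partial_s$ with the drift produce $\cos\theta\,\partial_\theta$ and
$\sin\theta\,\partial_\theta$, so H\"ormander's condition holds. Any point can be approached from any
other, by holding $s$ at zero while $\theta$ rotates and then changing $s$ quickly. These two
properties imply that the invariant law is unique \cite{Arnold87}. Hence
$\gamma=-\kappa-4g\,\E[s\sin\theta]$ converges to the corresponding average for the diffusion.

Finally, fix $m_1>\Omega$. As long as $4gs\ge m_1$, the arc
$|\theta+\pi/2|\le\arcsin(2\omega_c/m_1)$ is invariant. On this arc,
$\dot y\ge c_1=\sqrt{m_1^2-4\omega_c^2}-\kappa>0$. Let $0\le h(s)\le1$ be a nonzero smooth bump
supported in $4gs>m_1$. The generator of $s_t$ killed outside this half-line is self-adjoint. By
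Jensen's inequality for its spectral measure, the stationary process stays in the half-line up to
time $t$ with probability at least $\E[h^2]e^{-\lambda t}$, where
\[
\lambda=-\frac{\E[hQh]}{\E[h^2]}\le\frac{\Gamma'\max|h'|^2}{\E[h^2]} .
\]
By the central limit theorem, $\lambda$ is bounded for large $N$. Since $\Lambda(p)\ge pc_1-\lambda$,
the proof is complete. \qed

\end{document}
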